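\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem*{theoA}{Theorem A}
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Lg}{\mathcal L(\gamma)}
\newcommand{\Sg}{\mathcal S(\gamma)}
\newcommand{\OS}{\mathcal{OS}}
\newcommand{\ID}{\mathcal{ID}}
\newcommand{\CP}{\mathrm{CP}}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\begin{document}

\begin{center}
{\Large\bf The exponential class along the convolution semigroup\\[2pt]
of an infinitely divisible distribution}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\medskip

\noindent{\bf Abstract}. Let $\mu$ be an infinitely divisible distribution on the line and let $\gamma\ge0$. The set of $t>0$ for which $\mu^{t*}$ lies in the exponential class $\Lg$ is shown to be empty or a half line, and every open or closed half line in $(0,\infty)$ is shown to occur. If $\mu$ is $O$-subexponential, the set is empty or $(0,\infty)$. This proves two hypotheses of Watanabe, and shows that the second fails without $O$-subexponentiality. Corresponding results are obtained for integer convolution powers of arbitrary distributions. The order of the first $O$-subexponential convolution power of the normalized L\'evy measure is shown to be arbitrary.

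\section{Introduction and results}

Throughout, $\R_+=[0,\infty)$, $\N=\{1,2,\dots\}$, $x^+=\max(x,0)$ and $x^-=(-x)^+$. The unit mass at $a$ is $\delta_a$. For a finite measure $\xi$ on $\R$ we write $\bar\xi(x)=\xi((x,\infty))$ for its tail and $\xi^{n*}$ for its $n$-fold convolution, with $\xi^{0*}=\delta_0$. We put $\wh\xi(w)=\int e^{wx}\xi(dx)$ for real $w$, and for complex $w$ when the integral converges absolutely. Asymptotic relations refer to $x\to\infty$ unless another limit is indicated. The notation $f\sim g$ means $f/g\to1$, and $f\asymp g$ means $f=O(g)$ and $g=O(f)$.

Fix $\gamma\ge0$. For a function $F$ and $a>0$, set
$$\Delta_aF(x):=e^{-\gamma a}F(x-a)-F(x).$$
Let $\xi$ have an everywhere positive tail. It is in the \emph{exponential class} $\Lg$ if $\Delta_a\bar\xi(x)=o(\bar\xi(x))$ for all $a>0$. It is in the \emph{$O$-subexponential class} $\OS$ if $\ol{\xi^{2*}}(x)=O(\bar\xi(x))$. The class $\Sg$ consists of the distributions $\rho\in\Lg$ with $\wh\rho(\gamma)<\infty$ and $\ol{\rho^{2*}}(x)\sim2\wh\rho(\gamma)\bar\rho(x)$.

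A finite measure $\lambda$ on $(0,\infty)$ generates the compound Poisson distribution
$$\CP(\lambda):=e^{-\lambda(\R)}\sum_{j=0}^\infty\frac{\lambda^{j*}}{j!}.$$
Let $\ID$ be the class of infinitely divisible distributions on $\R$. For $\mu\in\ID$, with L\'evy measure $\nu$ and convolution semigroup $\{\mu^{t*}\}$, our subject is the set
$$T(\mu,\gamma):=\{t>0:\mu^{t*}\in\Lg\}.$$
If the support of $\nu$ is bounded above, then $\mu$ has all positive exponential moments (Theorem 25.17 of Sato \cite{s}), so $T(\mu,\gamma)=\emptyset$ and $\mu\notin\OS$. Otherwise, let $\nu_1$ be the restriction of $\nu$ to $(1,\infty)$, normalized to have mass one, and let $\mu_1:=\CP(\bar\nu(1)\nu_1)$. For $\mu\in\OS\cap\ID$, the number
$$n_0:=\min\{n\in\N:\nu_1^{n*}\in\OS\}$$
is finite by Lemma \ref{l:wy} below.

A class of distributions is \emph{closed under convolution roots} if it contains $\rho$ whenever it contains some $\rho^{n*}$, $n\in\N$. Embrechts and Goldie \cite{eg} proved that $\Lg$ is closed under convolution and conjectured that it is closed under convolution roots. Shimura and Watanabe \cite{sw} disproved the conjecture. For $\gamma>0$ even $\Sg$ lacks this closure property (Watanabe \cite{w2}). On the other hand, $\Sg\cap\ID$ has it (Watanabe \cite{w1}), and so does $\OS\cap\ID$ (Watanabe and Yamamuro \cite{wy}). Against this background, Watanabe \cite{w3} put forward two statements about all $\mu\in\OS\cap\ID$ and $n\in\N$.

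\medskip
{\sc Hypothesis I}. $\mu^{n*}\in\Lg$ implies $\mu^{(n+1)*}\in\Lg$.

{\sc Hypothesis II}. $\mu^{n*}\in\Lg$ implies $\mu\in\Lg$.

\medskip
\noindent His main result is the following.

\begin{theoA}[Theorem 1.1 of \cite{w3}]
Let $\gamma\ge0$ and $\mu\in\OS\cap\ID$.

(i) The set $T(\mu,\gamma)$ is $\emptyset$, $(0,\infty)$, or $\{a_0,2a_0,3a_0,\dots\}$ with some $a_0>0$.

(ii) It equals $(0,\infty)$ if and only if
\begin{equation}\label{e:crit}
\Delta_a\ol{\nu_1}(x)=o\big(\ol{\nu_1^{n_0*}}(x)\big)\quad\text{for all }a>0.
\end{equation}
In that case $\nu_1^{n*}\in\Lg\cap\OS$ for all $n\ge n_0$.
\end{theoA}

Each hypothesis is equivalent to the absence of the third alternative in (i). Watanabe excluded it for $\gamma=0$. For $\gamma>0$ he excluded it under each of three additional assumptions on $\nu_1$ (Propositions 1.1--1.3 of \cite{w3}) and left the general case open. We settle that case, and we determine all possible sets $T(\mu,\gamma)$ in the whole class $\ID$.

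\begin{theo}\label{t:main}
Let $\gamma\ge0$.

(i) If $\mu\in\ID$ and $s\in T(\mu,\gamma)$, then $[s,\infty)\subset T(\mu,\gamma)$. Hence $T(\mu,\gamma)$ is one of the sets
\begin{equation}\label{e:list}
\emptyset,\qquad(0,\infty),\qquad[t_0,\infty),\qquad(t_0,\infty)\qquad(t_0>0).
\end{equation}

(ii) If $\mu\in\OS\cap\ID$, then $T(\mu,\gamma)$ is $\emptyset$ or $(0,\infty)$. In particular, Hypotheses I and II hold.

(iii) Every set in \eqref{e:list} equals $T(\mu,\gamma)$ for some compound Poisson distribution $\mu$ on $\R_+$ with $\wh\mu(\gamma)<\infty$.
\end{theo}

\begin{cor}\label{c:main}
Let $\gamma\ge0$.

(i) The class $\Lg\cap\OS\cap\ID$ is closed under convolution roots, and the class $\Lg\cap\ID$ is not.

(ii) A distribution $\mu\in\OS\cap\ID$ lies in $\Lg$ if and only if \eqref{e:crit} holds, and then $\nu_1^{n*}\in\Lg\cap\OS$ for all $n\ge n_0$. In particular, when $\nu_1\in\OS$, we have $\mu\in\Lg$ if and only if $\nu_1\in\Lg$.
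\end{cor}

\begin{rem}
Problem 1.1 of Cui et al.\ \cite{cwx} asks under what conditions $\mu\in\Lg\cap\OS\cap\ID$ forces a convolution power of $\nu_1$ into $\Lg\cap\OS$. Their Theorem 1.1 obtains this on $\R_+$ when $\liminf\ol{\nu_1^{k*}}(x-a)/\ol{\nu_1^{k*}}(x)\ge e^{\gamma a}$ for all $k\in\N$ and $a>0$. By Corollary \ref{c:main}(ii), no condition is needed. The infinitely divisible counterexamples of Xu et al.\ \cite{xfw,xwcy} show that $\mu\in\Lg$ does not imply $\nu_1\in\Lg$. In Theorem \ref{t:main}(iii) the property is lost already within the semigroup of $\mu$.
\end{rem}

For integer powers, infinite divisibility can be dispensed with.

\begin{theo}\label{t:gen}
Let $\gamma>0$, and let $\rho$ be a distribution on $\R$ with $\rho^{n*}\in\Lg$ for some $n\in\N$.

(i) We have $\rho^{k*}\in\Lg$ for all integers $k\ge n$.

(ii) If $\rho\in\OS$, then $\wh\rho(\gamma)<\infty$. If, in addition, $\wh\rho(\gamma+iz)\ne0$ for all $z\in\R$, then $\rho\in\Lg$.
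\end{theo}

\begin{rem}
For $\gamma=0$, assertion (i) is Corollary 2.1(1) of \cite{xfw}. For $\gamma>0$ it was known on $\R_+$ under further assumptions on $\bar\rho$ (Corollary 2.1 of \cite{xwcy}). The analogue of (ii) for $\Sg$ is Theorem 1.3 of \cite{w2}. The counterexample in \cite{w2} shows that the condition on zeros cannot be omitted from (ii). Theorem \ref{t:main}(iii), with the set $(1,\infty)$, shows that $\rho\in\OS$ cannot be weakened to $\wh\rho(\gamma)<\infty$.
\end{rem}

The necessity of \eqref{e:crit} also extends beyond $\OS$. For $\mu\in\OS\cap\ID$, the conclusion of the next proposition is the same as \eqref{e:crit}. We do not claim a converse outside $\OS$.

\begin{prop}\label{p:nec}
Let $\gamma\ge0$, $\mu\in\ID$ and $t\in T(\mu,\gamma)$. If $\wh\nu_1(\gamma)<\infty$, then $\Delta_a\ol{\nu_1}(x)=o\big(\ol{\mu_1^{t*}}(x)\big)$ for all $a>0$.
\end{prop}

Examples with $n_0=2$ are given in \cite{xfw,xwcy}, and Watanabe \cite{w3} remarked that none was known with $n_0\ge3$. In fact all values occur.

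\begin{prop}\label{p:n0}
For every $\gamma\ge0$ and every integer $n\ge2$, there is $\mu\in\OS\cap\ID$ with $T(\mu,\gamma)=(0,\infty)$ and $n_0=n$.
\end{prop}

The idea behind Theorem \ref{t:main}(i) is as follows. Let $\{X_t\}$ be a compound Poisson process with positive jumps, and let $s<t$. In $X_t=X_s+(X_t-X_s)$ we know nothing about the second summand, so the difficult event is the one on which $X_s$ stays bounded. However,
$$P(X_t>x)=\frac ts\,E\Big[\frac{X_s}{X_t};\,X_t>x\Big],\qquad x>0,$$
and on the right side that event has weight $O(1/x)$. Section 2 lists known facts, Section 3 contains the convolution estimates, and Section 4 contains the proofs and the constructions.

\section{Preliminaries}

Below, $C$ denotes a positive constant which may change from line to line. We shall use four elementary facts. For finite measures $\alpha,\beta$ and all $x,A\in\R$,
\begin{equation}\label{e:prod}
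\bar\alpha(A)\,\bar\beta(x-A)\le\ol{\alpha*\beta}(x).
\end{equation}
If $\gamma>0$ and $\alpha\in\Lg$, then $\bar\alpha(x+1)\le e^{-\gamma/2}\bar\alpha(x)$ for $x$ beyond some $x_0$. Hence
\begin{equation}\label{e:decay}
\bar\alpha(x+r)\le Ce^{-\gamma r/2}\bar\alpha(x)\qquad(x\ge x_0,\ r\ge0).
\end{equation}
If $\alpha\in\Lg$, Fatou's lemma gives
\begin{equation}\label{e:fatou}
\wh\beta(\gamma)\le\liminf_{x\to\infty}\ol{\alpha*\beta}(x)/\bar\alpha(x).
\end{equation}
If $\rho\in\OS$, then $\ol{\rho^{2*}}\le C\bar\rho$ on all of $\R$, and convolution with $\rho^{(k-1)*}$ gives
\begin{equation}\label{e:os}
\ol{\rho^{(k+1)*}}(x)\le C\,\ol{\rho^{k*}}(x)\qquad(x\in\R,\ k\in\N).
\end{equation}

The next three lemmas are quoted. In the first two, $\mu\in\ID$ and the support of $\nu$ is unbounded above.

\begin{lem}[Lemmas 2.1 and 2.5 of Pakes \cite{p}; see Lemma 2.1 of \cite{w3}]\label{l:pakes}
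The relations $\mu\in\Lg$ and $\mu_1\in\Lg$ are equivalent. Consequently $T(\mu,\gamma)=T(\mu_1,\gamma)$.
\end{lem}

\begin{lem}[Proposition 3.1 of \cite{wy}; see Lemmas 2.2 and 2.3 of \cite{w3}]\label{l:wy}
The distribution $\mu$ is in $\OS$ exactly when $\nu_1^{n*}\in\OS$ for some $n\in\N$. In that case $\ol{\mu_1^{t*}}(x)\asymp\ol{\nu_1^{n_0*}}(x)$ for each $t>0$.
\end{lem}

\begin{lem}[Wiener \cite{wi}; for measures see Lemma 2.7 of \cite{w3}]\label{l:wiener}
Let $\xi$ be a finite measure on $\R$ with $\wh\xi(iz)\ne0$ for all $z\in\R$. If $g$ is bounded and measurable and $\int g(b+y)\xi(dy)=0$ for all $b\in\R$, then $g=0$ almost everywhere.
\end{lem}

For a measure $\xi$ on $\R_+$, write $\xi^\circ(dx):=x\,\xi(dx)$. The following size-bias identities are classical. The first is Steutel's equation; see the survey \cite{agk}. Its power series form is a standard tool for ratio limits of coefficients; see, for instance, Bell and Burris \cite{bb}.

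\begin{lem}\label{l:bias}
Let $\lambda$ be a finite measure on $(0,\infty)$ and $\pi_t:=\CP(t\lambda)$. For $0<s<t$,
$$\pi_t^\circ=t\lambda^\circ*\pi_t\qquad\text{and}\qquad\pi_s^\circ*\pi_{t-s}=\frac st\,\pi_t^\circ.$$
\end{lem}

\begin{proof}
By symmetry, $(\lambda^{j*})^\circ=j\lambda^\circ*\lambda^{(j-1)*}$. Summing over $j$ gives the first identity. By the first identity, both sides of the second equal $s\lambda^\circ*\pi_t$.
\end{proof}

\section{Convolution lemmas}

Let $\gamma\ge0$ throughout this section. For finite measures $\alpha,\beta$ on $\R$, define the weighted convolution tail
$$W_{\alpha,\beta}(x):=\iint_{y>0,\ y+u>x}\frac{y}{y+u^+}\,\alpha(dy)\,\beta(du).$$
When both measures are carried by $\R_+$,
\begin{equation}\label{e:W}
W_{\alpha,\beta}(x)=\int_{(x,\infty)}r^{-1}(\alpha^\circ*\beta)(dr)\qquad(x>0).
\end{equation}
Our main estimate requires no regularity of $\beta$.

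\begin{lem}\label{l:key}
Let $\alpha\in\Lg$ and $\beta$ be finite measures on $\R$, and let $W=W_{\alpha,\beta}$. For all $a>0$ and $\epsilon>0$ there are $A>a$ and $C>0$ such that
$$|\Delta_aW(x)|\le\epsilon W(x)+\frac Cx\,\bar\beta(x-A)\qquad(x>2A).$$
In particular, if $\bar\beta(x-A)=o(xW(x))$ for all $A>0$, then $\Delta_aW(x)=o(W(x))$ for all $a>0$.
\end{lem}

\begin{proof}
Put $w_u(y):=y/(y+u^+)$ for $y>0$ and $w_u(y):=0$ for $y\le0$. Then
$$W(x)=\int H_u(x-u)\,\beta(du),\qquad H_u(v):=\int_{(v,\infty)}w_u(y)\,\alpha(dy).$$
On $(0,\infty)$ the function $w_u$ is smooth and nondecreasing, and
\begin{equation}\label{e:w}
w_u(y)\le w_u(y+a)\le(1+a/y)\,w_u(y).
\end{equation}
For $v>a$, let $K_u(v):=\int_{(v-a,\infty)}w_u(y+a)\,\alpha(dy)$. Fubini's theorem gives
\begin{align*}
H_u(v)&=w_u(v)\bar\alpha(v)+\int_v^\infty\bar\alpha(r)\,w_u'(r)\,dr,\\
K_u(v)&=w_u(v)\bar\alpha(v-a)+\int_v^\infty\bar\alpha(r-a)\,w_u'(r)\,dr.
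\end{align*}
Since $w_u'\ge0$ and $\alpha\in\Lg$, we have $K_u(v)/H_u(v)\to e^{\gamma a}$ as $v\to\infty$, uniformly in $u\in\R$. By \eqref{e:w},
$$H_u(v-a)\le K_u(v)\le\frac{v}{v-a}\,H_u(v-a).$$
Hence there is $A>a$ such that $|\Delta_aH_u(v)|\le\epsilon H_u(v)$ for all $v\ge A$ and all $u$. In the integral $\Delta_aW(x)=\int\Delta_aH_u(x-u)\beta(du)$, the range $u\le x-A$ therefore contributes at most $\epsilon W(x)$ in absolute value.

Now let $x>2A$ and $u>x-A$. Then $u>x/2$, so $w_u(y)\le2y^+/x$. If $\gamma>0$, then $\int y^+\alpha(dy)<\infty$ by \eqref{e:decay}, and thus $0\le H_u\le C/x$ everywhere. If $\gamma=0$, then $v:=x-u<A$ and
$$0\le\Delta_aH_u(v)=\int_{(v-a,v]}w_u(y)\,\alpha(dy)\le\frac{2A\,\alpha(\R)}{x}.$$
In both cases the range $u>x-A$ contributes at most $Cx^{-1}\bar\beta(x-A)$.
\end{proof}

The next lemma removes a convolution factor. The method, Helly's selection theorem followed by Wiener's theorem, is Watanabe's (\cite{w2} and Lemma 3.4 of \cite{w3}). Our version is two-sided and does not assume $O$-subexponentiality.

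\begin{lem}\label{l:cancel}
Let $\alpha,\eta$ be finite measures on $\R$ such that $\eta$ and $\zeta:=\alpha*\eta$ are in $\Lg$. Assume that $\wh\eta(\gamma)<\infty$ and that $\wh\eta(\gamma+iz)\ne0$ for all $z\in\R$. Then $\Delta_a\bar\alpha(x)=o(\bar\zeta(x))$ for all $a>0$.
\end{lem}

\begin{proof}
By \eqref{e:prod}, $\bar\alpha\le C_0\bar\zeta$ with $C_0=1/\bar\eta(0)$. By Helly's theorem, every sequence tending to $\infty$ has a subsequence $\{x_n\}$ such that
$$m(y):=\lim_{n\to\infty}\bar\alpha(x_n-y)/\bar\zeta(x_n)$$
exists for all $y\in\R$. The function $m$ is nondecreasing, and $M(y):=e^{-\gamma y}m(y)$ takes values in $[0,C_0]$. Since $\Delta_a\bar\alpha(x_n)/\bar\zeta(x_n)\to M(a)-M(0)$, it suffices to show that $M$ is constant.

Fix $a>0$. For $A>0$ we have
\begin{equation}\label{e:split}
\bar\zeta(x)=\int_{(-\infty,A]}\bar\alpha(x-y)\,\eta(dy)+R_A(x),
\end{equation}
where $R_A(x):=\int\bar\eta(\max(x-u,A))\,\alpha(du)$. Let $\epsilon(A):=\sup_{v\ge A}|\Delta_a\bar\eta(v)|/\bar\eta(v)$. Treating the ranges $x-u\ge A+a$ and $x-u<A+a$ separately, we get
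$$|\Delta_aR_A(x)|\le\epsilon(A)\bar\zeta(x)+\bar\eta(A)\,\bar\alpha(x-A-a).$$
Let $b\in\R$. Apply $\Delta_a$ to \eqref{e:split} at $x=x_n-b$, divide by $e^{\gamma b}\bar\zeta(x_n)$, and let $n\to\infty$. The left side tends to $0$. For $y\le A$ we have $|\Delta_a\bar\alpha(x_n-b-y)|\le\bar\alpha(x_n-a-b-A)$, so bounded convergence applies to the integral. The result is
$$\Big|\int_{(-\infty,A]}\big(M(a+b+y)-M(b+y)\big)e^{\gamma y}\eta(dy)\Big|\le\epsilon(A)+C_0e^{\gamma(A+a)}\bar\eta(A).$$
The right side tends to $0$ as $A\to\infty$, because $\eta\in\Lg$ and $\wh\eta(\gamma)<\infty$. Lemma \ref{l:wiener}, with $\xi(dy)=e^{\gamma y}\eta(dy)$, now gives $M(a+y)=M(y)$ for almost every $y$.

This holds for each $a>0$, so by Fubini's theorem $M$ equals a constant $c$ almost everywhere. The monotone function $m$ then agrees almost everywhere with the continuous function $ce^{\gamma y}$, and hence agrees with it everywhere.
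\end{proof}

The last lemma is used only in the constructions. Assertion (i) is known (see Albin \cite{a} and \cite{wy}); we include the short deduction from Lemma \ref{l:key}.

\begin{lem}\label{l:cp}
Let $\lambda$ be a finite measure on $(0,\infty)$ and $\pi:=\CP(\lambda)$.

(i) If $\lambda\in\Lg$, then $\pi\in\Lg$.

(ii) If $\sigma\in\Lg$ is a distribution and $\bar\lambda(x)=o(\bar\sigma(x))$, then $\sigma*\pi\in\Lg$.
\end{lem}

\begin{proof}
Put $c:=\lambda(\R)$. By Lemma \ref{l:bias} and \eqref{e:W},
\begin{equation}\label{e:pi}
\bar\pi(x)=W_{\lambda,\pi}(x)\qquad(x>0).
\end{equation}

(i) Let $A,\epsilon>0$. By \eqref{e:prod}, $\ol{\lambda^{j*}}(x-A)\le\ol{\lambda^{(j+1)*}}(x)/\bar\lambda(A)$. Using this for $j+1\le\epsilon x$, we obtain
$$\bar\pi(x-A)\le\frac{\epsilon x}{\bar\lambda(A)}\,\bar\pi(x)+\sum_{j+1>\epsilon x}\frac{c^j}{j!}.$$
The last sum decays faster than every exponential, whereas $\bar\pi(x)\ge e^{-c}\bar\lambda(x)\ge e^{-(\gamma+1)x}$ for large $x$. Thus $\bar\pi(x-A)=o(x\bar\pi(x))$, and Lemma \ref{l:key} applies to \eqref{e:pi}.

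(ii) Let $\zeta:=\sigma*\pi$ and $B,\epsilon>0$. Choose $A>0$ so that $\bar\lambda(v)\le\epsilon\bar\sigma(v+B)$ for $v\ge A$. The restriction $\lambda_A$ of $\lambda$ to $(A,\infty)$ then satisfies $\ol{\lambda_A}(v)\le\epsilon\bar\sigma(v+B)$ for all $v\in\R$. In \eqref{e:pi} the weight is at most $A/x$ for $y\le A$, and at most $1$ otherwise. Hence, by \eqref{e:prod},
$$\bar\pi(x)\le\frac{cA}{x}\,\bar\pi(x-A)+\ol{\lambda_A*\pi}(x)\le\Big(\frac{cA}{x\,\bar\sigma(A+B)}+\epsilon\Big)\bar\zeta(x+B).$$
So $\bar\pi(x-B)=o(\bar\zeta(x))$ for every $B>0$. Given $a,\epsilon>0$, choose $B$ so that $|\Delta_a\bar\sigma(v)|\le\epsilon\bar\sigma(v)$ for $v\ge B$. Then
$$|\Delta_a\bar\zeta(x)|\le\int|\Delta_a\bar\sigma(x-u)|\,\pi(du)\le\epsilon\bar\zeta(x)+\bar\pi(x-B),$$
and $\zeta\in\Lg$ follows.
\end{proof}

\section{Proof of results}

We first construct a semigroup in $\Lg$ whose tails depend strongly on time along a sequence. Theorem \ref{t:main}(iii) will be obtained by adding atoms to its L\'evy measure at points of that sequence.

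\begin{lem}\label{l:base}
Let $\gamma\ge0$. There are a distribution $\lambda$ on $(0,\infty)$ with $\wh\lambda(\gamma)<\infty$ and positive numbers $x_n\uparrow\infty$ such that $\sigma_t:=\CP(t\lambda)\in\Lg$ for all $t>0$, and
\begin{equation}\label{e:sep}
\lim_{n\to\infty}\frac{\ol{\sigma_t}(x_n)}{\ol{\sigma_1}(x_n)}=
\begin{cases}0,&0<t<1,\\ \infty,&t>1.\end{cases}
\end{equation}
\end{lem}

\begin{proof}
Let $b_k:=(k!)^2$ for $k\in\N$. The intervals $[b_k,2b_k]$ are disjoint. Let $Q$ be the continuous function on $\R_+$ with $Q(0)=0$ which has slope $1/k$ on $[b_k,2b_k]$ and slope $0$ elsewhere. Then
\begin{equation}\label{e:Q}
Q(b_k)\le2b_k/k^2,\qquad Q(2b_k)\ge b_k/k.
\end{equation}
On $(0,\infty)$ define
$$f(x):=(1+x)^{-2}e^{-Q(x)},\qquad\lambda(dx):=\kappa e^{-\gamma x}f(x)\,dx,$$
where $\kappa$ is the normalizing constant. Since $\int f\le1$, we have $\wh\lambda(\gamma)<\infty$. Since $f(x-a)\sim f(x)$ for each $a$, we have $\lambda\in\Lg$. By Lemma \ref{l:cp}(i), $\sigma_t\in\Lg$ for all $t>0$.

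Fix $n\in\N$ and let $b>0$. If $n$ numbers have a sum greater than $2nb$, one of them exceeds $2b$. Therefore
$$\ol{\lambda^{n*}}(2nb)\le\kappa^ne^{-2n\gamma b}\int_{2nb}^\infty f^{n*}(x)\,dx\le n\kappa^ne^{-2n\gamma b-Q(2b)}.$$
In the other direction,
$$\ol{\lambda^{(2n)*}}(2nb)\ge\lambda((b,b+1])^{2n}\ge\Big(\kappa(2+b)^{-2}e^{-\gamma(b+1)-Q(b)-1}\Big)^{2n}.$$
Since $\ol{\sigma_1}\ge e^{-1}\ol{\lambda^{(2n)*}}/(2n)!$, it follows from \eqref{e:Q} that
$$\frac{\ol{\lambda^{n*}}(2nb_k)}{\ol{\sigma_1}(2nb_k)}\le C_n(2+b_k)^{4n}\exp\Big(\frac{4nb_k}{k^2}-\frac{b_k}{k}\Big)\to0\qquad(k\to\infty).$$
We can thus choose $x_n\uparrow\infty$ with $\ol{\lambda^{n*}}(x_n)\le\ol{\sigma_1}(x_n)/n$.

Let $Z$ be the sum of $N$ independent variables with law $\lambda$, where $N$ is an independent Poisson variable with mean one. Then $Z$ has law $\sigma_1$, and $P(N\le n\mid Z>x_n)\le1/n$. Moreover,
$$\ol{\sigma_t}(x_n)/\ol{\sigma_1}(x_n)=e^{1-t}E[t^N\mid Z>x_n].$$
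The expectation is at most $1/n+t^n$ for $t<1$, and at least $(1-1/n)t^n$ for $t>1$. This proves \eqref{e:sep}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
(i) Let $s\in T(\mu,\gamma)$ and $t>s$. Put $\alpha:=\mu_1^{s*}$ and $\beta:=\mu_1^{(t-s)*}$. By Lemma \ref{l:pakes}, $\alpha\in\Lg$. By Lemma \ref{l:bias} and \eqref{e:W},
$$W_{\alpha,\beta}(x)=\frac st\,\ol{\mu_1^{t*}}(x)\qquad(x>0).$$
By \eqref{e:prod}, for every $A>0$,
$$\bar\beta(x-A)\le\ol{\mu_1^{t*}}(x)/\bar\alpha(A)=o(xW_{\alpha,\beta}(x)).$$
Lemma \ref{l:key} gives $\mu_1^{t*}\in\Lg$, and Lemma \ref{l:pakes} gives $t\in T(\mu,\gamma)$.

\smallskip
(ii) This follows from (i) and Theorem A(i), but a direct proof is short. Let $s\in T(\mu,\gamma)$, and let $t>0$ be arbitrary. Put $\eta:=\mu_1^{s*}$ and $\alpha:=\mu_1^{t*}$. By (i) and Lemma \ref{l:pakes}, both $\eta$ and $\zeta:=\alpha*\eta$ are in $\Lg$. By Lemma \ref{l:wy}, $\ol{\eta^{2*}}\asymp\bar\eta$, so $\wh\eta(\gamma)<\infty$ by \eqref{e:fatou}. Hence $\wh\nu_1(\gamma)<\infty$, and
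$$\wh\eta(\gamma+iz)=\exp\big(s\bar\nu(1)(\wh\nu_1(\gamma+iz)-1)\big)\ne0\qquad(z\in\R).$$
Lemma \ref{l:cancel} gives $\Delta_a\bar\alpha(x)=o(\bar\zeta(x))$ for all $a>0$. Since $\bar\zeta\asymp\bar\alpha$ by Lemma \ref{l:wy}, we get $\alpha\in\Lg$. Thus $t\in T(\mu,\gamma)$.

\smallskip
(iii) Take $\lambda$, $\sigma_t$ and $x_n$ from Lemma \ref{l:base}. A Poisson distribution yields the empty set, and $\sigma_1$ yields $(0,\infty)$. Since $T(\mu^{(1/t_0)*},\gamma)=t_0T(\mu,\gamma)$, it remains to realize $I=(1,\infty)$ and $I=[1,\infty)$. For $k\in\N$, put $s_k:=1$ in the first case and $s_k:=k/(k+1)$ in the second.

We select a subsequence $y_1<y_2<\cdots$ of $\{x_n\}$ inductively. Write
$$p_0:=1,\qquad p_k:=\ol{\sigma_{s_k}}(y_k),\qquad\omega_k:=\sum_{1\le j<k}p_j\delta_{y_j}.$$
We take $y_k$ so large that
\begin{gather}
p_k\le p_{k-1}/2,\qquad e^{\gamma y_k}p_k\le2^{-k},\label{e:a}\\
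\ol{\sigma_{s_k}*\CP(\omega_k)}(y_k)\le3p_k,\label{e:b}\\
p_k\le\ol{\sigma_1}(y_k)/k\quad\text{in the case }I=[1,\infty).\label{e:c}
\end{gather}
Here \eqref{e:a} is possible because $\wh{\sigma_{s_k}}(\gamma)<\infty$, and \eqref{e:c} is possible by \eqref{e:sep}. As for \eqref{e:b}, the number $K:=\sup_{x\in\R}\ol{\sigma_{s_k}}(x-1)/\ol{\sigma_{s_k}}(x)$ is finite, so $\ol{\sigma_{s_k}}(x-u)\le K^{u+1}\ol{\sigma_{s_k}}(x)$ for $u\ge0$. The distribution $\CP(\omega_k)$ has all exponential moments. By dominated convergence and \eqref{e:a} for the earlier indices,
$$\lim_{x\to\infty}\frac{\ol{\sigma_{s_k}*\CP(\omega_k)}(x)}{\ol{\sigma_{s_k}}(x)}=\exp\Big(\sum_{1\le j<k}p_j(e^{\gamma y_j}-1)\Big)\le e<3.$$

Now let
$$\omega:=\sum_{k\ge1}p_k\delta_{y_k},\qquad\mu:=\CP(\lambda+\omega).$$
By \eqref{e:a}, $\omega(\R)\le\wh\omega(\gamma)\le1$ and $\sum_{j\ge k}p_j\le2p_k$. In particular $\wh\mu(\gamma)<\infty$.

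Let $t\in I$. By \eqref{e:sep} in the first case and \eqref{e:c} in the second, $p_k/\ol{\sigma_t}(y_k)\to0$. For $y_{k-1}\le x<y_k$ we have $\bar\omega(x)/\ol{\sigma_t}(x)\le2p_k/\ol{\sigma_t}(y_k)$. Thus $\bar\omega(x)=o(\ol{\sigma_t}(x))$, and $\mu^{t*}=\sigma_t*\CP(t\omega)\in\Lg$ by Lemma \ref{l:cp}(ii).

Let $t>0$ with $t\notin I$. Then $t\le s_k\le1$ for all large $k$. In the factorization
$$\mu^{t*}=\sigma_t*\CP(t\omega_k)*\CP(t(\omega-\omega_k)),$$
the last factor gives mass at most $2p_k$ to $(0,\infty)$. The tail of the product of the first two factors is at most that of $\sigma_{s_k}*\CP(\omega_k)$. Hence $\ol{\mu^{t*}}(y_k)\le5p_k$ by \eqref{e:b}. On the other hand, $\mu^{t*}(\{y_k\})\ge te^{-2t}p_k$. But every $\eta\in\Lg$ satisfies $\limsup\eta(\{x\})/\bar\eta(x)\le e^{\gamma a}-1$ for all $a>0$, that is, $\eta(\{x\})=o(\bar\eta(x))$. So $\mu^{t*}\notin\Lg$, and $T(\mu,\gamma)=I$.
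\end{proof}

\begin{proof}[Proof of Corollary \ref{c:main}]
Let $\rho^{n*}=\mu\in\Lg\cap\OS\cap\ID$. The characteristic function of $\mu$ has no zeros, so $\rho=\mu^{(1/n)*}\in\ID$. Then $\rho\in\OS$ by Lemma \ref{l:wy}, and $\rho\in\Lg$ by Theorem \ref{t:main}(ii). In contrast, if $T(\mu,\gamma)=(1,\infty)$, then $\mu^{2*}$ is in $\Lg\cap\ID$ and $\mu$ is not. This proves (i).

By Theorem \ref{t:main}(ii), a distribution $\mu\in\OS\cap\ID$ lies in $\Lg$ exactly when $T(\mu,\gamma)=(0,\infty)$. So (ii) follows from Theorem A(ii); for $n_0=1$, condition \eqref{e:crit} says that $\nu_1\in\Lg$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:gen}]
(i) By induction it suffices to treat $k=n+1$. Put $\alpha:=\rho^{n*}$ and $\zeta:=\rho^{(n+1)*}$. By \eqref{e:prod}, $\bar\rho\le C\bar\alpha$ and $\bar\alpha\le C\bar\zeta$ on $\R$. Take $n+1$ independent variables with law $\rho$. Let $Y$ be the sum of the first $n$, let $U$ be the last one, and let $S:=Y+U$. By \eqref{e:decay},
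\begin{equation}\label{e:neg}
E[Y^-+U^-;S>x]=E[Y^-\bar\rho(x+Y^-)]+E[U^-\bar\alpha(x+U^-)]=O(\bar\zeta(x)).
\end{equation}
On $\{S>0\}$ at most one of $Y$ and $U$ is negative, and
\begin{equation}\label{e:ratio}
\Big|\frac YS-\frac{Y^+}{Y^++U^+}\Big|=\frac{Y^-+U^-}{S}.
\end{equation}
Thus, for large $x$, the variables $Y/S$ and $U/S=1-Y/S$ are integrable on $\{S>x\}$. By symmetry among the $n+1$ summands, $E[Y/S;S>x]=\frac n{n+1}\bar\zeta(x)$. Together with \eqref{e:neg} and \eqref{e:ratio}, this gives
$$W_{\alpha,\rho}(x)=E\Big[\frac{Y^+}{Y^++U^+};S>x\Big]=\Big(\frac n{n+1}+O(1/x)\Big)\bar\zeta(x).$$
By \eqref{e:prod}, $\bar\rho(x-A)\le\bar\zeta(x)/\bar\alpha(A)=o(xW_{\alpha,\rho}(x))$ for every $A>0$. Lemma \ref{l:key} yields $W_{\alpha,\rho}(x-a)\sim e^{\gamma a}W_{\alpha,\rho}(x)$ for all $a>0$, so $\zeta\in\Lg$.

(ii) By \eqref{e:fatou} and \eqref{e:os},
$$\wh\rho(\gamma)\le\liminf_{x\to\infty}\ol{\rho^{(n+1)*}}(x)/\ol{\rho^{n*}}(x)<\infty.$$
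Suppose that $\wh\rho(\gamma+iz)$ has no zeros. By (i), Lemma \ref{l:cancel} applies with $\alpha=\rho$ and $\eta=\rho^{n*}$. It gives $\Delta_a\bar\rho(x)=o\big(\ol{\rho^{(n+1)*}}(x)\big)$ for all $a>0$, and this is $o(\bar\rho(x))$ by \eqref{e:os}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:nec}]
Put $\lambda:=t\bar\nu(1)\nu_1$ and $\eta:=\CP(\lambda)=\mu_1^{t*}$. Then $\eta\in\Lg$ by Lemma \ref{l:pakes}, and $\lambda\le C\eta$ as measures. If $\gamma=0$, then
$$0\le\Delta_a\bar\lambda(x)=\lambda((x-a,x])\le C\Delta_a\bar\eta(x)=o(\bar\eta(x)).$$
Let $\gamma>0$. By \eqref{e:decay}, $\int_x^\infty\bar\eta(r)\,dr=O(\bar\eta(x))$. Hence $\eta^\circ$ and $\lambda^\circ$ are finite measures with
$$\ol{\eta^\circ}(x)=x\bar\eta(x)+O(\bar\eta(x)),\qquad\ol{\lambda^\circ}(x)=x\bar\lambda(x)+O(\bar\eta(x)).$$
In particular, by Lemma \ref{l:bias}, $\lambda^\circ*\eta=\eta^\circ\in\Lg$. As $\wh\lambda(\gamma)<\infty$, we have $\wh\eta(\gamma)<\infty$ and $\wh\eta(\gamma+iz)=\exp(\wh\lambda(\gamma+iz)-\lambda(\R))\ne0$. Lemma \ref{l:cancel} now gives
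$$x\Delta_a\bar\lambda(x)+O(\bar\eta(x))=\Delta_a\ol{\lambda^\circ}(x)=o(x\bar\eta(x)).$$
Division by $x$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:n0}]
As in the example of \cite{xfw}, we build the L\'evy measure from blocks on widely separated scales. Here each block ends in an exponential slope, which makes it absorb convolution with the earlier blocks. Constants may depend on $n$ and $\gamma$, but not on $k$ or $x$.

\smallskip
\emph{Step 1: the blocks.} Let $q_0:=1/16$, $d_0:=1$, and
$$q_{k+1}:=q_k^{\,n+1/2},\qquad d_{k+1}:=d_kq_k^{-1/2},\qquad h_k:=q_k/d_k.$$
Then $\sum_{k\ge1}4q_k\le1$ and, for $k\ge1$,
\begin{equation}\label{e:par}
h_{k+1}=q_k^nh_k,\qquad d_k\le1/q_k,\qquad r_k:=d_k/d_{k-1}=q_k^{-1/(2n+1)}\ge4.
\end{equation}
For $k\ge1$ define, on $\R_+$,
$$f_k(x):=h_k\exp\big(-(x-d_k)^+/d_{k-1}\big),\qquad g_k:=\sum_{1\le j<k}f_j,\qquad f:=\sum_{j\ge1}f_j,$$
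and extend these functions by $0$ to $\R$. Direct computation gives, for $x,y\ge0$,
\begin{gather}
f_k(x)\le h_ke^{1-x/d_k},\qquad\int_0^\infty e^{v/d_k}f_k(v)\,dv\le4q_k,\label{e:f1}\\
f_k(x-y)\le e^{y/d_{k-1}}f_k(x),\qquad f_{k+1}(x)\ge h_{k+1}e^{-x/d_k}.\label{e:f2}
\end{gather}
In particular $\int f\le1$. The function $f$ is nonincreasing on $\R_+$, and $f_k(x)=o(f_{k+1}(x))$ for each $k$. So \eqref{e:f2} gives $\limsup f(x-a)/f(x)\le e^{a/d_k}$ for every $k$, and hence $f(x-a)\sim f(x)$ for all $a>0$. The distribution $\lambda(dx):=\kappa e^{-\gamma x}f(x)\,dx$, where $\kappa$ is the normalizing constant, is therefore in $\Lg$.

\smallskip
\emph{Step 2: $\lambda^{n*}\in\OS$.} From \eqref{e:par}--\eqref{e:f2} we obtain
\begin{gather*}
g_k*f_k\le f_k\sum_{1\le j<k}\int_0^\infty e^{y/d_{k-1}}f_j(y)\,dy\le f_k,\\
f_k^{(n+1)*}(x)\le(4q_k)^nh_ke^{1-x/d_k}\le4^ne\,f_{k+1}(x)\qquad(x\ge0).
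\end{gather*}
Since $g_{k+1}=g_k+f_k$ increases to $f$, telescoping gives
$$f^{(n+1)*}=\sum_{k\ge1}\sum_{j=1}^{n+1}\binom{n+1}{j}f_k^{j*}*g_k^{(n+1-j)*}\le2^{n+1}\sum_{k\ge1}\sum_{j=1}^{n+1}f_k^{j*}\le C\sum_{j=1}^nf^{j*}.$$
Multiply by $e^{-\gamma x}$ and integrate. Since $\ol{\lambda^{j*}}$ increases with $j$, we get $\ol{\lambda^{(n+1)*}}\le C\ol{\lambda^{n*}}$ on $\R$. Repeated convolution with $\lambda$ yields $\ol{\lambda^{(2n)*}}\le C^n\ol{\lambda^{n*}}$.

\smallskip
\emph{Step 3: $\lambda^{m*}\notin\OS$ for $1\le m<n$.} If $\lambda^{m*}\in\OS$ for such an $m$, then \eqref{e:os} gives $\ol{\lambda^{n*}}\le\ol{\lambda^{(mn)*}}\le C\ol{\lambda^{m*}}\le C\ol{\lambda^{(n-1)*}}$. It is therefore enough to show that
\begin{equation}\label{e:goal}
\lim_{k\to\infty}\ol{\lambda^{(n-1)*}}(z_k)\big/\,\ol{\lambda^{n*}}(z_k)=0,\qquad z_k:=(n-\tfrac12)d_k.
\end{equation}
We have $f\ge h_k$ on $[0,d_k]$. The $n$-fold convolution of the uniform density on $[0,1]$ is bounded away from zero on $[n-\frac12,n-\frac14]$. Hence, with some $c>0$,
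\begin{equation}\label{e:low}
f^{n*}(x)\ge c\,q_k^n/d_k\qquad(z_k\le x\le z_k+d_k/4).
\end{equation}
Let $\theta:=1/(2n-2)$, so that $z_k/(n-1)=(1+\theta)d_k$, and let $\phi_k:=f\,1_{[(1+\theta)d_k,\infty)}$. If $n-1$ numbers have sum at least $z_k$, one of them is at least $(1+\theta)d_k$. Thus
\begin{equation}\label{e:up}
f^{(n-1)*}\le(n-1)\,\phi_k*f^{(n-2)*}\quad\text{on }[z_k,\infty).
\end{equation}
For $x\ge d_k$ we have $g_{k+1}(x)\le\exp(-(x-d_k)/d_{k-1})$. By \eqref{e:par}, $e^{-\theta r_k}$ tends to $0$ faster than every power of $q_k$. Consequently, as $k\to\infty$,
\begin{align*}
\|\phi_k\|_\infty&\le e^{-\theta r_k}+2h_{k+1}=O(q_k^{n+1}/d_k),\\
\|\phi_k\|_1&\le d_{k-1}e^{-\theta r_k}+8q_{k+1}=O(q_k^{n+1/2}).
\end{align*}
If $\gamma=0$, then \eqref{e:low}, \eqref{e:up} and the bound for $\|\phi_k\|_1$ show that the ratio in \eqref{e:goal} is $O(q_k^{1/2})$. If $\gamma>0$, we use $d_k/4\ge1$ and the bound for $\|\phi_k\|_\infty$ to get, with some $c'>0$,
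$$\ol{\lambda^{n*}}(z_k)\ge c'e^{-\gamma z_k}q_k^n/d_k,\qquad\ol{\lambda^{(n-1)*}}(z_k)\le Ce^{-\gamma z_k}q_k^{n+1}/d_k.$$
Then the ratio is $O(q_k)$. This proves \eqref{e:goal}.

\smallskip
\emph{Step 4: the distribution $\mu$.} Let $\nu:=\delta_1*\lambda$ and $\mu:=\CP(\nu)$, so that $\nu_1=\nu\in\Lg$. Since $\Lg$ is closed under convolution \cite{eg}, we have $\ol{\nu_1^{j*}}(x)=\ol{\lambda^{j*}}(x-j)\asymp\ol{\lambda^{j*}}(x)$ for each $j\in\N$. Hence $\nu_1^{j*}\in\OS$ exactly when $\lambda^{j*}\in\OS$. By Steps 2 and 3 and Lemma \ref{l:wy}, $\mu\in\OS$ and $n_0=n$. Finally, $T(\mu,\gamma)=(0,\infty)$ by Lemma \ref{l:cp}(i).
\end{proof}

\end{document}
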